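\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{{\bf B}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Id}{{\bf Id}}
\newcommand{\Scal}{{\rm Scal}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\title[The Weyl--Schouten theorem with low regularity]{On the Weyl--Schouten theorem and the Beltrami system with critical and supercritical low regularity}
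\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Weyl--Schouten theorem states that a smooth metric in dimension $n\geq4$ with vanishing Weyl tensor is locally conformally flat. It is the basic existence theorem for the Beltrami system of higher dimensional quasiconformal analysis, and it is an old problem to decide how much smoothness it needs. The best result known to us requires a H\"older continuous metric of class $W^{1,n}$.

We determine the sharp Sobolev exponent: the theorem holds for all uniformly elliptic metrics in $W^{1,p}\cap L^\infty$ if and only if $p\geq n$. The positive part needs no continuity, and extends to metrics whose gradient is small in the Morrey space $L^{p,n-p}$ for some $p>2$. Its proof puts the rotational part of the conformal Cartan connection into the Coulomb--Uhlenbeck gauge, following the approach of Li and Su to isometric immersions. The counterexamples are smooth outside a Cantor set, and are built from an immersion of the punctured torus.
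\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

\subsection{Conformally flat metrics}

The \emph{Weyl--Schouten theorem} \cite{weyl,schouten} is the fundamental integrability theorem of conformal geometry. In dimension $n\geq4$, it says that a smooth Riemannian metric $g$ is locally a multiple of a flat metric exactly when its Weyl tensor $W(g)$ vanishes. In analytic terms, $W(g)=0$ is the compatibility condition for the \emph{Beltrami system}
\begin{equation}\label{beltrami}
Df^\top Df=(\det Df)^{2/n}\,\frac{g}{(\det g)^{1/n}}.
\end{equation}
By a \emph{solution} of \eqref{beltrami} we mean a map $f\in W^{1,n}_\loc$ with $\det Df\geq0$ which satisfies it almost everywhere. If $g$ is bounded and uniformly positive, solutions are quasiregular, hence continuous, and injective solutions are quasiconformal.

Interest in rough $g$ comes largely from geometric function theory. In the plane, \eqref{beltrami} has homeomorphic solutions for every such measurable $g$, and this measurable Riemann mapping theorem underlies much of Teichm\"uller theory and complex dynamics. In higher dimensions the system is overdetermined, and the classical existence theorem asks for a $C^3$-metric. For the problem of lowering this requirement, see Iwaniec--Martin \cite[Chapter~2]{im}.

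Liimatainen--Salo \cite{ls} proved the theorem for $g\in C^{1,\alpha}$ by means of $n$-harmonic coordinates. Julin--Liimatainen--Salo \cite{jls} then reached $g\in W^{1,n}\cap C^{0,\alpha}$ with $\alpha>0$, which includes $W^{1,p}$ for $p>n$. To our knowledge this is the best result so far.

\subsection{The critical $W^{1,n}$-metrics}

The Weyl tensor is a well-defined distribution as soon as $g$ is uniformly elliptic and belongs to $W^{1,2}\cap L^\infty$; see \cite{gt} and \S\ref{subsec: geometry}. One is thus led to the following question.

\begin{question}\label{q}
Let $n\geq4$. For which $p\geq2$ does every uniformly elliptic metric $g\in W^{1,p}\cap L^\infty$ with $W(g)=0$ admit homeomorphic solutions of \eqref{beltrami} near each point?
\end{question}

The exponent $p=n$ is critical for scaling, and $W^{1,n}$-metrics can be discontinuous. Scaling alone does not settle the matter, however. For the analogous Riemannian problem $p=2$ suffices: by Auckly--Kapitanski \cite{ak}, flat $L^2$-connections with compact structure group are locally trivial, so every flat uniformly elliptic metric in $W^{1,2}\cap L^\infty$ is locally the pullback of the Euclidean metric $\delta$ by a Lipschitz map.

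\subsection{Main results}

We answer Question~\ref{q} completely: \emph{the admissible exponents are exactly $p\geq n$.} The critical case reads as follows.

\begin{theorem}\label{thm: critical}
Let $\M$ be a smooth manifold of dimension $n\geq4$. Let $g\in W^{1,n}_\loc$ be a locally bounded and locally uniformly positive metric on $\M$ with $W(g)=0$. Then every point has a neighbourhood with a quasiconformal chart $f$ such that $f^*\delta=e^{2w}g$ and $w\in W^{1,n}$. These charts differ by M\"obius transformations. In particular, if $\M$ is closed, connected and simply-connected, then $(\M,g)$ is conformally equivalent to the round sphere.
\end{theorem}

This is a consequence of our Main Theorem, which is supercritical on the Sobolev scale. Write $\G_\Lambda$ for the set of symmetric $n\times n$ matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$. The Morrey spaces $L^{p,n-p}$ are recalled in \S\ref{subsec: spaces}; they contain $L^n=L^{n,0}$.

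\begin{theorem}\label{thm: main}
Let $n\geq4$, $2<p\leq n$ and $\Lambda\geq1$. There is $\e_0=\e_0(n,p,\Lambda)>0$ with the following property. Let $\B\subset\R^n$ be a ball, and let $g:\B\to\G_\Lambda$ satisfy
$$\|\na g\|_{L^{p,n-p}(\B)}\leq\e_0,\qquad W(g)=0.$$
Then each point of $\B$ has a neighbourhood $V$ on which \eqref{beltrami} has a homeomorphic solution $f\in W^{1,2n}(V)$, with $f^*\delta=e^{2w}g$ and $\na w\in L^{p,n-p}(V)$. Every nonconstant solution on a connected open subset of $V$ is the composition of $f$ with a M\"obius transformation.
\end{theorem}

For example, the radial stretch $f(x)=|x|^\tau x$ with small $\tau\neq0$ corresponds to $g=\delta+(2\tau+\tau^2)\,d|x|^2$. This metric is discontinuous and not in $W^{1,n}$, but it is covered by Theorem~\ref{thm: main} with $p<n$.

Neither the exponent $n$ in Theorem~\ref{thm: critical} nor the smallness in Theorem~\ref{thm: main} can be dispensed with.

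\begin{theorem}\label{thm: counter}
Let $n\geq4$ and $2\leq p<n$. There exist $\Lambda$, a Cantor set $\Sigma\subset\R^n$, and a metric $g:\R^n\to\G_\Lambda$ such that:
\begin{enumerate}
\item $g$ is smooth outside $\Sigma$ and Euclidean outside a ball;
\item $g\in W^{1,p}_\loc(\R^n)$, and even $\na g\in L^{p,n-p}(\R^n)$;
\item $W(g)=0$ on $\R^n$ in the sense of distributions;
\item on any ball meeting $\Sigma$, every solution of \eqref{beltrami} is constant.
\end{enumerate}
\end{theorem}

\subsection{Cartan formalism}

Let $g$ be smooth for the moment. Let $\vartheta=(\vartheta^1,\dots,\vartheta^n)^\top$ be an orthonormal coframe for some metric conformal to $g$, and let $\Xi$ be its $\so(n)$-valued Levi-Civita form. When $W(g)=0$, the structural equations are
\begin{equation}\label{structure}
d\vartheta+\Xi\wedge\vartheta=0,\qquad d\Xi+\Xi\wedge\Xi=\varpi\wedge\vartheta^\top+\vartheta\wedge\varpi^\top,\qquad \varpi^\top\wedge\vartheta=0,
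\end{equation}
where the column of $1$-forms $\varpi$ represents the Schouten tensor. For $n\geq4$ the Bianchi identity yields
\begin{equation}\label{cotton}
d\varpi+\Xi\wedge\varpi=0.
\end{equation}
Equations \eqref{structure} and \eqref{cotton} say that the \emph{Cartan connection}
\begin{equation}\label{cartan}
\A=\begin{bmatrix}0&-\varpi^\top&0\\ \vartheta&\Xi&\varpi\\ 0&-\vartheta^\top&0\end{bmatrix}
\end{equation}
satisfies $d\A+\A\wedge\A=0$. A conformal chart is then read off from a solution of the Pfaff system
\begin{equation}\label{pfaff}
d\Phi=\Phi\A.
\end{equation}

\subsection{Conformal charts from a good gauge}

Our starting point is the work of Li--Su \cite{lisu} on the fundamental theorem of submanifold theory. Their idea for treating a Pfaff system in Morrey spaces is to use the antisymmetry of the connection and pass to the Coulomb--Uhlenbeck gauge \cite{u,rs}, in which the structural equation is elliptic.

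This cannot be applied to $\A$ as it stands. Its structure group $SO(n+1,1)$ is noncompact. More seriously, $\varpi$ contains second derivatives of $g$, so the product $\Xi\wedge\varpi$ in \eqref{cotton} is not even defined. We therefore fix the gauge in two stages. We first choose the conformal factor so that the scalar curvature vanishes, and then put only the antisymmetric block $\Xi$ into the Coulomb gauge. The outcome is this:
\begin{quote}
In this gauge, $W(g)=0$ is an overdetermined elliptic system which is \emph{linear and homogeneous} in $\Xi$, with small coefficients. It forces $\A\in L^{2n}_\loc$, although $g$ is no smoother than before.
\end{quote}
At that point \eqref{pfaff} is subcritical, and a theorem of S.~Mardare \cite{mardare} solves it.

\subsection{Organisation and remarks}

In \S\ref{sec: prelim} we fix the notation and prove a regularity lemma for first order systems. The two gauges are constructed in \S\ref{sec: gauge}. Theorems~\ref{thm: main} and \ref{thm: critical} are proved in \S\ref{sec: proof}, and Theorem~\ref{thm: counter} in \S\ref{sec: counter}.

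The ellipticity of the Weyl tensor modulo gauge goes back to \cite{ls}, and solutions of the conformal Laplace equation were used to fix a gauge by Lassas--Liimatainen \cite{ll}. Martino--Rivi\`ere \cite{mr} construct coordinates from Coulomb frames when the full curvature tensor lies in the Lorentz space $L^{(n/2,1)}$. In our setting the curvature is initially only a distribution.

Theorem~\ref{thm: counter} rests on a quasiregular local diffeomorphism with a nonremovable Cantor set of singularities. Isolated singularities of such maps are removable in dimension $n\geq3$ (Zorich's theorem; see Agard--Marden \cite{am}). Nonremovable Cantor sets of small dimension for bounded quasiregular maps in $\R^3$ were found by Rickman \cite{rickman}. We need maps without branching, and our construction is different. It combines the immersed punctured torus, familiar from Kirby \cite{kirby}, with fast oscillations in the manner of Nash \cite{nash}.

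\section{Preliminaries}\label{sec: prelim}

Throughout, $n\geq4$ and repeated indices are summed. We write $\B_r(x)$ for open balls, $\B_r=\B_r(0)$, and $v_D=\fint_Dv$. In \S\S\ref{sec: prelim}--\ref{sec: proof}, constants $C$ depend only on $n,p,\Lambda$ and the other data of the statement at hand.

\subsection{Geometry}\label{subsec: geometry}

Let $\mathscr D(U)$ be the space of distributions $\p_\mu\beta^\mu+h$ on $U\subset\R^n$ with $\beta\in L^2_\loc$ and $h\in L^1_\loc$. By mollification, they act on compactly supported functions in $W^{1,2}\cap L^\infty$. This action is continuous along uniformly bounded sequences with a common compact support which converge in $W^{1,2}$. Hence elements of $\mathscr D(U)$ can be multiplied by any $\phi\in W^{1,2}_\loc\cap L^\infty_\loc$, and
\begin{equation}\label{leibniz}
\p_\mu(\phi\beta)=\phi\,\p_\mu\beta+\beta\,\p_\mu\phi\qquad\text{for }\beta\in L^2_\loc.
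\end{equation}

Let $g\in W^{1,2}_\loc(U;\G_\Lambda)$. In coordinates or in the coframe $\theta=g^{1/2}dx$, each component of the Riemann, Weyl and scalar curvatures has the form
\begin{equation}\label{form}
\p\big(\phi_1(g)\,\p g\big)+\phi_2(g)\,\p g\,\p g
\end{equation}
with smooth $\phi_1,\phi_2$. This defines them as elements of $\mathscr D(U)$. Expressions of this form converge in distributions when $g$ is mollified. In particular, the condition $W(g)=0$ is independent of the smooth coordinates used.

For a positive matrix $\gamma$ put $\theta=\gamma^{1/2}dx$, and write an $\so(n)$-valued $2$-form as $F^{ab}=\frac12F_{abcd}\,\theta^c\wedge\theta^d$. Consider the forms
\begin{equation}\label{ricci type}
F=\pi\wedge\theta^\top+\theta\wedge\pi^\top,\qquad \pi=S\theta,\quad S\text{ symmetric and trace-free};
\end{equation}
that is, $F^{ab}=\pi^a\wedge\theta^b-\pi^b\wedge\theta^a$. Here $S$ is determined by $F$, linearly and smoothly in $\gamma$. Let $\Pi(\gamma)F$ be the component of the tensor $(F_{abcd})$ orthogonal to all tensors arising from \eqref{ricci type}. Then $\Pi$ is smooth in $\gamma$, and $\Pi(\gamma)F=0$ if and only if \eqref{ricci type} holds.

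\begin{lemma}\label{lem: algebra}
\begin{enumerate}
\item If $\theta$ is a coframe and the $2$-forms $C^a$ satisfy $C^a\wedge\theta^b=C^b\wedge\theta^a$ for all $a,b$, then $C^a=0$ for all $a$.
\item If $\Pi(\gamma)F=0$ and $\xi\wedge F=0$ for a covector $\xi\neq0$, then $F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\iota_b$ denote contraction with the dual frame, and set $\tau=\iota_bC^b$. Applying $\iota_b$ to the hypothesis gives $(n-3)C^a=\tau\wedge\theta^a$. Applying $\iota_a$ next gives $(n-3)\tau=(1-n)\tau$. So $\tau=0$, and $C^a=0$ as $n\geq4$.

(2) Apply (1) to $C^a=\xi\wedge\pi^a$. It follows that each $\pi^a$ is a multiple of $\xi$, so $S$ has rank at most one. Being symmetric and trace-free, $S$ vanishes.
\end{proof}

\subsection{Function spaces}\label{subsec: spaces}

The Morrey norm is
$$\|v\|_{L^{p,\lambda}(U)}=\sup_{x\in\R^n,\,r>0}\Big(r^{-\lambda}\int_{\B_r(x)\cap U}|v|^p\Big)^{1/p}.$$
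We omit $U$ when $U=\R^n$. H\"older's inequality gives $L^{p,n-p}\subset L^{p_1,n-p_1}$ for $p_1\leq p$. Let $I_1h=|x|^{1-n}*h$. We collect some known estimates.

\begin{lemma}\label{lem: morrey}
Let $2<p\leq n$ and $b\in L^{p,n-p}$. Let $X$ be $L^{p,n-p}$, or $L^s(\R^n)$ with $2\leq s<\infty$.
\begin{enumerate}
\item Fourier multipliers which are homogeneous of degree $0$ and smooth off the origin are bounded on $X$.
\item $\|I_1|bv|\|_X\leq C\|b\|_{L^{p,n-p}}\|v\|_X$.
\item $\|bv\|_{L^2}\leq C\|b\|_{L^{p,n-p}}\|\na v\|_{L^2}$ for $v\in W^{1,2}(\R^n)$.
\item Let $D$ be a ball, $s<\infty$, and $\|\na v\|_{L^{2,n-2}(D)}\leq\e$. Then $\fint_D|v-v_D|^s\leq C\e^s$. For scalar $v$ and small $\e$, also $\fint_D|e^{\pm(v-v_D)}-1|^s\leq C\e^s$.
\end{enumerate}
\end{lemma}

Part (1) is due to Peetre \cite{peetre} in the Morrey case. Part (2) for $X=L^{p,n-p}$ is Adams' bound $I_1:L^{p/2,n-p}\to L^{p,n-p}$ \cite{adams}. Part (2) for $X=L^s$, and (3), are forms of the Fefferman--Phong inequality \cite{fefferman,cf}. Indeed, the fractional maximal function of order one of $bv$ is at most $C\|b\|_{L^{p,n-p}}(M|v|^{p'})^{1/p'}$, where $M$ is the Hardy--Littlewood maximal operator and $p'=p/(p-1)<2$. By \cite{mw}, this controls $I_1|bv|$ in $L^s$, and (3) follows by duality. Part (4) combines the Poincar\'e and John--Nirenberg inequalities.

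If $\eta\in C_c^\infty(D)$ is a cutoff with $|\na\eta|\leq C/\operatorname{diam}D$, then (4) with $s=n$ gives
\begin{equation}\label{cutoff}
\big\|\na\big(\eta(v-v_D)\big)\big\|_{L^{p,n-p}}\leq C\|\na v\|_{L^{p,n-p}(D)}\qquad\text{for }2\leq p\leq n.
\end{equation}

\subsection{First order systems with discontinuous coefficients}

Let $a^1(\gamma),\dots,a^n(\gamma)$ be rectangular matrices depending smoothly on the positive matrix $\gamma$. We call $a$ \emph{elliptic} if $a^\mu(\gamma)\xi_\mu$ is injective for all $\gamma$ and all $\xi\in\R^n\setminus\{0\}$. Since $g$ may be discontinuous, we freeze coefficients in the range of $g$ rather than in its domain.

\begin{lemma}\label{lem: elliptic}
Let $a$ be elliptic, $2<p\leq n$ and $2\leq q<\infty$. There is $\e_1=\e_1(a,n,p,q,\Lambda)>0$ such that the following hold whenever $g:\R^n\to\G_\Lambda$ and the matrix field $B$ satisfy $\big\||\na g|+|B|\big\|_{L^{p,n-p}}\leq\e_1$.
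\begin{enumerate}
\item Suppose that $v$, $\beta$, $I_1|h|\in L^2(\R^n)$ and
$$\p_\mu\big(a^\mu(g)v\big)=Bv+\p_\mu\beta^\mu+h\quad\text{in }\R^n.$$
Then $\|v\|_X\leq C\big(\|\beta\|_X+\|I_1|h|\|_X\big)$ for $X=L^{p,n-p}$ and for $X=L^s$, $2\leq s\leq q$. If $\beta=0$ and $h\in L^2$, then $v\in W^{1,2}(\R^n)$.
\item If $v\in L^2_\loc(U)$ and $\p_\mu(a^\mu(g)v)=Bv$ in $U$, then $v\in L^q_\loc(U)\cap W^{1,2}_\loc(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\gamma\in\G_\Lambda$, let $K_\gamma$ be the Fourier multiplier $(\sigma^*\sigma)^{-1}\sigma^*$, where $\sigma=\sqrt{-1}\,a^\mu(\gamma)\xi_\mu$. It is a left inverse of $a^\mu(\gamma)\p_\mu$, and its kernel is bounded by $C|x|^{1-n}$. The operators $K_\gamma\p_\mu$ are bounded on all the spaces $X$ above by a constant $C_0$ independent of $\gamma$.

Choose a finite smooth partition of unity $\{\chi_i\}$ on $\G_\Lambda$, points $\gamma_i\in\G_\Lambda$, and smooth functions $0\leq\tilde\chi_i\leq1$ equal to $1$ on the support of $\chi_i$, such that
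$$\sum_\mu|a^\mu(\gamma_i)-a^\mu(\gamma)|\leq\frac1{4C_0}\quad\text{for }\gamma\in\operatorname{supp}\tilde\chi_i.$$
Set $v_i=\chi_i(g)v$ and $E_i^\mu=\tilde\chi_i(g)\big(a^\mu(\gamma_i)-a^\mu(g)\big)$. By \eqref{leibniz},
$$a^\mu(\gamma_i)\p_\mu v_i=\p_\mu(E_i^\mu v_i)+B_i\sum_jv_j+\p_\mu\big(\chi_i(g)\beta^\mu\big)+h_i,$$
where
$$B_i=\chi_i(g)B+\p_\mu[\chi_i(g)]\,a^\mu(g),\qquad h_i=\chi_i(g)h-\p_\mu[\chi_i(g)]\,\beta^\mu.$$
Apply $K_i=K_{\gamma_i}$. For ${\bf v}=(v_i)_i$ we obtain the identity ${\bf v}=\mathcal T{\bf v}+{\bf z}$ in $L^2$, with
$$(\mathcal T{\bf v})_i=K_i\p_\mu(E_i^\mu v_i)+K_i\Big(B_i\sum_jv_j\Big),\qquad z_i=K_i\p_\mu\big(\chi_i(g)\beta^\mu\big)+K_ih_i.$$

Use the norm $\sum_i\|v_i\|_X$. By Lemma~\ref{lem: morrey}(2), $\mathcal T$ has norm at most $\frac14+C\e_1\leq\frac12$ on each $X$, and $\|{\bf z}\|_X\leq C(\|\beta\|_X+\|I_1|h|\|_X)$. Hence ${\bf v}=\sum_{k\geq0}\mathcal T^k{\bf z}$ in $L^2$, and the series converges in $X$ whenever ${\bf z}\in X$. This proves the estimate.

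Since $|\na E_i|\leq C|\na g|$, Lemma~\ref{lem: morrey}(3) shows in the same way that $\|\na\mathcal T{\bf y}\|_{L^2}\leq\frac12\|\na{\bf y}\|_{L^2}$ for ${\bf y}\in W^{1,2}$. If $\beta=0$ and $h\in L^2$, then ${\bf z}\in W^{1,2}$, so the series converges in $W^{1,2}$.

(2) For $\eta\in C_c^\infty(U)$, the field $\eta v$ satisfies the equation in (1) with $\beta=0$ and $h=\p_\mu\eta\,a^\mu(g)v$. As $h\in L^2$ has compact support, $I_1|h|\in L^2$. Thus $\eta v\in W^{1,2}$. If $v\in L^s_\loc$, then $I_1|h|\in L^{t}$ for all finite $t\geq2$ with $1/t\geq1/s-1/n$. So $v\in L^t_\loc$ for all such $t\leq q$, and finitely many iterations reach $q$.
\end{proof}

\section{Gauge theory in the conformal class}\label{sec: gauge}

\subsection{Gauge transforms and conformal changes}

For an $\so(n)$-valued $1$-form $\Omega\in L^2_\loc$ and $P\in W^{1,2}_\loc(U;SO(n))$, put
$$\F_\Omega=d\Omega+\Omega\wedge\Omega,\qquad P^\#\Omega=P^{-1}dP+P^{-1}\Omega P.$$
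The components of $\F_\Omega$ lie in $\mathscr D(U)$. The usual computation, justified by \eqref{leibniz}, gives
\begin{equation}\label{covariance}
\F_{P^\#\Omega}=P^{-1}\F_\Omega P.
\end{equation}

Let $g\in W^{1,2}_\loc(U;\G_\Lambda)$ and $\theta=g^{1/2}dx$. Let $\Omega_0$ be the Levi-Civita form, determined by $d\theta+\Omega_0\wedge\theta=0$. For $u\in W^{1,2}_\loc(U)$ write $du=u_a\theta^a$, and define
$$\Omega_u^{ab}=\Omega_0^{ab}+u_b\theta^a-u_a\theta^b.$$
Then, almost everywhere,
\begin{equation}\label{torsion}
|\Omega_u|\leq C(|\na g|+|\na u|),\qquad d\theta+du\wedge\theta+\Omega_u\wedge\theta=0.
\end{equation}
Thus $\Omega_u$ is the Levi-Civita form of the coframe $e^u\theta$. With ${\bf I}_{abcd}=\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}$, and with $W(g)$ written in the coframe $\theta$, we have
\begin{equation}\label{decomposition}
\Pi(g)\F_{\Omega_u}=W(g)+\frac{\Scal_g-2(n-1)\Delta_gu-(n-1)(n-2)|du|_g^2}{n(n-1)}\;{\bf I}.
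\end{equation}
Here $\Delta_g=\operatorname{div}_g\na$. For smooth $g$ and $u$, this is the orthogonal decomposition of the curvature of $e^{2u}g$, combined with the conformal transformation laws of $W$ and $\Scal$. Both sides involve $u$ only through $du$, and have the form \eqref{form} with $\p g$ replaced by $(\p g,\p u)$. So \eqref{decomposition} holds in general by mollification. No bound on $u$ itself is needed.

\subsection{The scalar-flat gauge}

\begin{lemma}\label{lem: scalar}
Let $2<p\leq n$. Let $g:\R^n\to\G_\Lambda$ be constant outside $\B_1$, with $\|\na g\|_{L^{p,n-p}}\leq\e$. If $\e$ is small enough, there is $u$ with $u_{\B_1}=0$ and $\|\na u\|_{L^{p,n-p}(\B_1)}\leq C\e$ such that
\begin{equation}\label{scalar flat}
\Scal_g-2(n-1)\Delta_gu-(n-1)(n-2)|du|_g^2=0\quad\text{in }\B_1.
\end{equation}
\end{lemma}

\begin{proof}
Set $\mathfrak a=\sqrt{\det g}\;g^{-1}$. By \eqref{form}, $\sqrt{\det g}\;\Scal_g=2(n-1)(\p_\mu\beta^\mu+h_0)$ with $|\beta|\leq C|\na g|$ and $|h_0|\leq C|\na g|^2$. Given a vector field $y\in L^{p,n-p}$ which vanishes outside $\B_1$, consider
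\begin{equation}\label{linear scalar}
\p_\mu(\mathfrak a^{\mu\nu}\p_\nu u)=\p_\mu\beta^\mu+h,\qquad h=h_0-\tfrac{n-2}2\,\mathfrak a^{\mu\nu}y_\mu y_\nu .
\end{equation}
By Lemma~\ref{lem: morrey}(2), $\|I_1|h|\|_{L^{p,n-p}}\leq C(\e^2+\|y\|_{L^{p,n-p}}^2)$. Since $h$ has compact support, $I_1|h|$ decays like $|x|^{1-n}$ and so belongs to $L^2$. The Lax--Milgram lemma therefore gives a solution of \eqref{linear scalar} with $\na u\in L^2(\R^n)$, unique up to constants.

The field $v=\na u$ solves \eqref{linear scalar} and $\p_\mu v_\nu-\p_\nu v_\mu=0$, which together form an elliptic system. Put $\mathcal N(y)={\bf 1}_{\B_1}\na u$. Lemma~\ref{lem: elliptic}(1) gives, in the norm of $L^{p,n-p}$,
$$\|\mathcal N(y)\|\leq C_1(\e+\|y\|^2),\qquad \|\mathcal N(y)-\mathcal N(y')\|\leq C_1(\|y\|+\|y'\|)\|y-y'\|.$$
For small $\e$, $\mathcal N$ is a contraction of the closed ball of radius $2C_1\e$. Its fixed point solves \eqref{scalar flat}.
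\end{proof}

\subsection{Key Lemma on the Coulomb--Uhlenbeck gauge}

We use the following result of Rivi\`ere--Struwe \cite[Lemma~3.1]{rs}. If an $\so(n)$-valued $1$-form $\Omega$ is small enough in $L^{2,n-2}(\B_1)$, then there is $P\in W^{1,2}(\B_1;SO(n))$ such that
\begin{equation}\label{RS}
d^*(P^\#\Omega)=0,\qquad \|\na P\|_{L^{2,n-2}(\B_1)}\leq C\|\Omega\|_{L^{2,n-2}(\B_1)}.
\end{equation}
Here $d^*$ is the Euclidean codifferential. We need an exponent above $2$, as in \cite[Lemma~3.1]{lisu}. The version below suffices, and we deduce it from \eqref{RS} by compensated compactness.

\begin{lemma}\label{lem: coulomb}
Let $2<p\leq n$. There is $p_1=p_1(n,p)\in\,]2,p]$ such that the following holds for small $\e$. If $\|\Omega\|_{L^{p,n-p}(\B_1)}\leq\e$, then there is $P\in W^{1,2}(\B_1;SO(n))$ such that $\Xi=P^\#\Omega$ satisfies
$$d^*\Xi=0,\qquad \big\||\na P|+|\Xi|\big\|_{L^{p_1,n-p_1}(\B_{1/2})}\leq C\e.$$
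\end{lemma}

\begin{proof}
Take $P$ from \eqref{RS}. Since $\p_\mu P=P\Xi_\mu-\Omega_\mu P$ and $\p_\mu\Xi_\mu=0$,
\begin{equation}\label{P eq}
\p_\mu\p_\mu P=\p_\mu P\;\Xi_\mu-\p_\mu(\Omega_\mu P).
\end{equation}
Let $D=\B_{2r}(x)\subset\B_1$. Let $\eta$ be a standard cutoff, equal to $1$ on $\B_r(x)$ and supported in $\B_{3r/2}(x)$. By \eqref{cutoff} and Poincar\'e's inequality, the bounded function $\phi=\eta^2(P-P_D)$ satisfies $[\phi]_{{\rm BMO}(\R^n)}\leq C\e$.

On $D$ we can write $\Xi=\star d\zeta$ with $\zeta_D=0$ and $\|\na\zeta\|_{L^2(D)}\leq C\|\Xi\|_{L^2(D)}$. Cutting off $\zeta$ and $P-P_D$ outside $\B_{3r/2}(x)$, we extend $\Xi$ and $\na P$ from that ball to a divergence-free field and a gradient on $\R^n$, with controlled $L^2$-norms. By Coifman--Lions--Meyer--Semmes \cite{clms}, their product is bounded in the Hardy space $\mathcal H^1(\R^n)$ by the product of the $L^2$-norms. The $\mathcal H^1$--BMO duality gives
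$$\Big|\int\langle\phi,\p_\mu P\;\Xi_\mu\rangle\Big|\leq C\e\,\|\na P\|_{L^2(D)}\|\Xi\|_{L^2(D)}.$$
Test \eqref{P eq} with $\phi$, and use $|\Xi|\leq|\na P|+|\Omega|$ and the Sobolev--Poincar\'e inequality. We obtain
$$\fint_{\B_r(x)}|\na P|^2\leq C\e\fint_D|\na P|^2+C\Big(\fint_D|\na P|^{\frac{2n}{n+2}}\Big)^{\frac{n+2}n}+C\fint_D|\Omega|^2.$$
For small $\e$, Gehring's lemma in the form of \cite[Proposition~V.1.1]{giaquinta} provides $p_1\in\,]2,p]$ with
$$\Big(\fint_{\B_r(x)}|\na P|^{p_1}\Big)^{1/p_1}\leq C\Big(\fint_D|\na P|^2\Big)^{1/2}+C\Big(\fint_D|\Omega|^{p_1}\Big)^{1/p_1}\leq\frac{C\e}r.$$
This is the required Morrey bound.
\end{proof}

\section{Proof of the Main Theorem}\label{sec: proof}

For the reader's convenience we restate Theorem~\ref{thm: main}.

\begin{theorem*}
Let $n\geq4$ and $2<p\leq n$. Suppose that $g:\B\to\G_\Lambda$ has $W(g)=0$ and $\|\na g\|_{L^{p,n-p}(\B)}\leq\e_0(n,p,\Lambda)$. Then near each point \eqref{beltrami} has a homeomorphic solution $f\in W^{1,2n}$, with $f^*\delta=e^{2w}g$ and $\na w\in L^{p,n-p}$. Nonconstant solutions are unique up to M\"obius transformations.
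\end{theorem*}

\begin{proof}
There are five steps. We write $\e=\e_0$, and decrease it finitely many times.

\step1 We fix the gauge.

The hypotheses are invariant under restriction, translation and dilation. So it suffices to work near the centre of $\B=\B_1$. Replace $g$ by $\eta g+(1-\eta)g_{\B_1}$, where $\eta\in C_c^\infty(\B_1;[0,1])$ equals $1$ on $\B_{1/2}$. Since $\G_\Lambda$ is convex, \eqref{cutoff} shows that now $g:\R^n\to\G_\Lambda$ and $\|\na g\|_{L^{p,n-p}}\leq C\e$. We still have $W(g)=0$ in $U:=\B_{1/2}$.

Let $u$ be given by Lemma~\ref{lem: scalar}. By Lemma~\ref{lem: morrey}(4), $e^{\pm u}\in L^{4n}(\B_1)$. Set $F=\F_{\Omega_u}$. By \eqref{decomposition},
\begin{equation}\label{Pi F}
\Pi(g)F=0\quad\text{in }U.
\end{equation}
By \eqref{torsion}, $\|\Omega_u\|_{L^{p,n-p}(\B_1)}\leq C\e$. Let $P$ and $\Xi=P^\#\Omega_u$ be given by Lemma~\ref{lem: coulomb}. Then
$$b:=|\na g|+{\bf 1}_U(|\na P|+|\Xi|)\quad\text{satisfies}\quad\|b\|_{L^{p_1,n-p_1}}\leq C\e.$$
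Below, $B_1,B_2,\dots$ are matrix fields bounded by $Cb$ and extended by zero outside $U$. Lemma~\ref{lem: elliptic} will be applied with the exponents $p_1$ and $q=4n$.

\step2 We show that $\Xi\in L^{4n}_\loc(U)\cap W^{1,2}_\loc(U)$.

Put $v=P\,\Xi\,P^{-1}$. By \eqref{covariance}, $F=P(d\Xi+\Xi\wedge\Xi)P^{-1}$. Hence \eqref{leibniz} and the Coulomb condition give
$$F=dv+B_1v,\qquad\p_\mu v_\mu=B_2v\quad\text{in }U.$$
The quadratic term $v\wedge v$ has been included in $B_1v$, which is possible because $|v|=|\Xi|\leq b$. Insert the first identity into \eqref{Pi F} and move $\Pi(g)$ inside the derivative. We get
\begin{equation}\label{system v}
\p_\mu\big(\Pi(g)(dx^\mu\wedge v)\big)=B_3v,\qquad\p_\mu v_\mu=B_2v.
\end{equation}

This system is elliptic. Indeed, suppose that $\Pi(\gamma)(\xi\wedge v)=0$ and $\xi_\mu v_\mu=0$ with $\xi\neq0$. Lemma~\ref{lem: algebra}(2) applies to $\xi\wedge v$ and shows that $\xi\wedge v=0$. Together with $\xi_\mu v_\mu=0$, this forces $v=0$.

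By Lemma~\ref{lem: elliptic}(2), $v\in L^{4n}_\loc\cap W^{1,2}_\loc$. Lemma~\ref{lem: morrey}(3) gives $|\na P||v|\in L^2_\loc$, so $\Xi=P^{-1}vP$ has the same regularity.

\step3 We show that $F\in L^{4n}_\loc(U)\cap W^{1,2}_\loc(U)$.

By Step~2, $\F_\Xi\in L^2_\loc$. Mollifying $\Xi$, we obtain the Bianchi identity
\begin{equation}\label{bianchi}
d\F_\Xi+\Xi\wedge\F_\Xi-\F_\Xi\wedge\Xi=0.
\end{equation}
Therefore $F=P\F_\Xi P^{-1}\in L^2_\loc$ satisfies
$$\p_\mu(dx^\mu\wedge F)=B_4F,\qquad \p_\nu\big(\Pi(g)F\big)=0\quad(\nu=1,\dots,n).$$
This system is elliptic by Lemma~\ref{lem: algebra}(2). The claim follows from Lemma~\ref{lem: elliptic}(2).

\step4 We solve the Pfaff system.

By \eqref{Pi F}, $F$ has the form \eqref{ricci type} almost everywhere, with $\pi$ linear in $F$ and smooth in $g$. Define
$$\vartheta=e^uP^{-1}\theta,\qquad\varpi=e^{-u}P^{-1}\pi.$$
We have $|\varpi|\leq Ce^{-u}|F|$ and
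$$|\na\varpi|\leq Ce^{-u}\big(|\na F|+(b+|\na u|)|F|\big),\qquad|\na\vartheta|\leq Ce^u(b+|\na u|).$$
Since $\frac12+\frac2{4n}<\frac23$, both $\vartheta$ and $\varpi$ belong to $L^{2n}_\loc\cap W^{1,3/2}_\loc$. In particular, the product rule applies to their wedge products.

The three equations \eqref{structure} hold. They follow, respectively, from \eqref{torsion}, from \eqref{covariance}, and from the symmetry of $S$. Substitute the second of them into \eqref{bianchi} and use the first. For $C^a=d\varpi^a+\Xi^{ab}\wedge\varpi^b$ this gives
$$C^a\wedge\vartheta^b-C^b\wedge\vartheta^a=0\quad\text{almost everywhere}.$$
So \eqref{cotton} holds by Lemma~\ref{lem: algebra}(1). Consequently the form $\A$ in \eqref{cartan} lies in $L^{2n}_\loc(U)$ and satisfies $d\A+\A\wedge\A=0$ in distributions.

We now invoke Mardare's theorem \cite{mardare}: if $\A$ is a matrix-valued $1$-form of class $L^s$ on a ball, $s>n$, and $d\A+\A\wedge\A=0$, then \eqref{pfaff} has a $W^{1,s}$-solution with any prescribed value at a point. Let $\Phi\in W^{1,2n}(\B_{1/4})$ be the solution with $\Phi(0)=\Id$. It is continuous.

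Let $J$ be the matrix of the quadratic form $\langle X,X\rangle=2X^0X^{n+1}+|X'|^2$, where $X=(X^0,X',X^{n+1})\in\R\times\R^n\times\R$. As $\A J$ is antisymmetric, $d(\Phi J\Phi^\top)=0$. Hence $\Phi$ preserves $\langle\cdot,\cdot\rangle$. Denote its first $n+1$ columns by $X,E_1,\dots,E_n$. Then
$$\langle X,X\rangle=0,\qquad\langle E_a,E_b\rangle=\delta_{ab},\qquad dX=\vartheta^aE_a.$$
Near $0$ we have $X^0>0$, and we set $f=X'/X^0\in W^{1,2n}$. Since $X=X^0(1,f,-|f|^2/2)$,
$$(X^0)^2f^*\delta=\langle dX,dX\rangle=\vartheta^a\otimes\vartheta^a=e^{2u}g.$$
Thus $f^*\delta=e^{2w}g$ with $w=u-\log X^0$, and $\na w\in L^{p,n-p}$ near $0$. Moreover,
\begin{equation}\label{Df}
Df=e^u\,Q\,P^{-1}g^{1/2},
\end{equation}
where $Q$ is the continuous matrix with columns $(E_a'-fE_a^0)/X^0$. As $Q(0)=\Id$, we have $\det Df>0$ almost everywhere near $0$. So $f$ solves \eqref{beltrami} there.

\step5 It remains to prove injectivity and uniqueness. (For the general relation between BMO and injectivity, see \cite{mrv}.)

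Choose $r_0$ so small that Step~4 applies on $\B_{2r_0}$ and $|Q-\Id|\leq\e$ there. Let $x\neq y$ be points of $\B_{r_0}$, and let $D\subset\B_{2r_0}$ be the ball with diameter $[x,y]$. The matrix $N=P^{-1}g^{1/2}$ is bounded, has bounded inverse, and satisfies $|\na N|\leq Cb$. By Lemma~\ref{lem: morrey}(4), $N_D$ lies within $C\e$ of a value of $N$. So $|N_D(x-y)|\geq c|x-y|$ with $c=c(\Lambda)>0$. The same lemma and \eqref{Df} give
$$\Big(\fint_D\big|e^{-u_D}Df-N_D\big|^{2n}\Big)^{1/2n}\leq C\e.$$
By Morrey's inequality,
$$\big|e^{-u_D}\big(f(x)-f(y)\big)-N_D(x-y)\big|\leq C\e|x-y|.$$
For small $\e$ this implies $f(x)\neq f(y)$. By invariance of domain, $f$ is a quasiconformal homeomorphism of $V=\B_{r_0}$ onto an open set.

If $\tilde f$ is another nonconstant solution on a connected open subset of $V$, then $\tilde f\circ f^{-1}$ is quasiregular with conformal differential almost everywhere. By the Liouville theorem of Gehring and Reshetnyak \cite[Chapter~5]{im}, it is a M\"obius transformation.
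\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: critical}]
In a coordinate chart, $\|\na g\|_{L^n}\leq\e_0(n,n,\Lambda)$ on sufficiently small balls. Theorem~\ref{thm: main} with $p=n$ gives the charts, and their transition maps are locally M\"obius by the Liouville theorem. If $\M$ is simply-connected, the charts continue to a conformal local homeomorphism $\M\to\mathbb S^n$, as in Kuiper \cite{kuiper}. If $\M$ is also closed, this map is a covering, hence a homeomorphism.
\end{proof}

\section{Failure below the critical exponent}\label{sec: counter}

We prove Theorem~\ref{thm: counter} by constructing a map which is a local diffeomorphism off a Cantor set, and which sends arbitrarily small spheres to immersed spheres enclosing \emph{negative} algebraic volume. The main task is to do this with finitely many building blocks, so that the distortion stays bounded.

Let $\Gamma=10\,\mathbb Z^n$, $\mathbb T=\R^n/\Gamma$, and $Z=\R^n\setminus\bigcup_{k\in\Gamma}\B_1(k)$. Matrices carry the operator norm. A \emph{homothety} is a map $y\mapsto\lambda y+c$ with ratio $\lambda>0$.

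We use the $h$-principle for immersions of open manifolds \cite{hirsch,em}. If $Y$ is a connected noncompact $n$-manifold and $Y'$ is an $n$-manifold, then taking the differential gives a bijection from regular homotopy classes of immersions $Y\to Y'$ to homotopy classes of fibrewise isomorphisms $TY\to TY'$.

\begin{lemma}\label{lem: torus}
There are $\Gamma$-periodic maps $\psi_t:\R^n\to\R^n$, jointly smooth in $(t,y)\in[0,\infty[\,\times\R^n$, and a smooth $\Gamma$-periodic map $\psi_\infty$, such that $\psi_0=0$, $\psi_t=t\psi_\infty$ for large $t$, and
$$\det(\Id+D\psi_t)>0,\qquad\det D\psi_\infty>0\quad\text{on }Z.$$
\end{lemma}

\begin{proof}
The $h$-principle gives an immersion $\psi_\infty:\mathbb T\setminus\overline\B_{1/4}\to\R^n$ whose differential is homotopic to $\Id$ through fields of invertible matrices. Let $Y=\mathbb T\setminus\overline\B_{1/2}$. For all $t$ above some $T$, the map $y\mapsto y+t\psi_\infty(y)$ is an immersion $Y\to\mathbb T$. It is homotopic to the inclusion, and its differential is homotopic to $D\psi_\infty$, hence to $\Id$.

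By the $h$-principle again, the inclusion is regularly homotopic to $y+T\psi_\infty(y)$. Lift the homotopy in the form $y+\psi_t(y)$, with $\psi_t:Y\to\R^n$ and $\psi_0=0$. At the final time $\psi_t$ differs from $T\psi_\infty$ by a constant, which we remove by a time-dependent translation. Continue the path by larger multiples of $\psi_\infty$, and smooth and reparametrise it in $t$. Finally, multiply all the maps by a cutoff which equals $1$ near $Z/\Gamma$ and vanishes near $\overline\B_{1/2}$.
\end{proof}

Define
$$h_t(y)=\frac{y+\psi_t(y)}{1+t}\quad(0\leq t<\infty),\qquad h_\infty=\psi_\infty.$$
Then $h_0$ is the identity. The matrices $Dh_t$ are periodic, and depend continuously on $t\in[0,\infty]$ in the uniform norm. By compactness there is $\kappa\in\,]0,1[$ such that
\begin{equation}\label{kappa}
\det A>0\quad\text{whenever }|A-Dh_t(y)|\leq\kappa\text{ for some }t\in[0,\infty],\ y\in Z.
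\end{equation}
Set $\tau=\kappa/40$. The Jacobian of $h_\infty$ integrates to zero over $\mathbb T$, and is positive on $Z$. Hence
\begin{equation}\label{negative}
\int_{\B_{5/2}}\det Dh_\infty<0.
\end{equation}

The next lemma joins two immersions across a shell, however thin, at the cost of finitely many holes. The shapes of the holes come from the fixed family $\{h_t\}$.

\begin{lemma}\label{lem: shell}
Let $S=\{r_1<|x|<r_2\}$. Let $w,w':\overline S\to\R^n$ be smooth, with $\det Dw>0$ and $|Dw'\,(Dw)^{-1}-\Id|\leq\tau$. Then there are a smooth map $H:\overline S\to\R^n$, finitely many orientation-preserving embeddings $\iota_\ell:\overline\B_3\to S$ with disjoint images, and numbers $\lambda_\ell\in\,]0,\frac12]$, such that:
\begin{enumerate}
\item $H=w$ near $|x|=r_2$, and $H=w'$ near $|x|=r_1$;
\item $\det DH>0$ outside $\bigcup_\ell\iota_\ell(\B_1)$;
\item for each $\ell$ there is $t\in[0,\infty]$ with $|\lambda_\ell^{-1}D(H\circ\iota_\ell)-Dh_t|\leq3\tau$ on $\overline\B_3$, and we may take $t=\infty$ for at least two indices $\ell$.
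\end{enumerate}
\end{lemma}

\begin{proof}
Interpolate between $w$ and $w'$ by a radial cutoff. This gives a map $w''$ which equals $w$ outside, and $w'$ inside, a closed shell $S_0\subset S$ of positive thickness. Put $A=Dw''(Dw)^{-1}$. Then $|A-\Id|\leq\tau$ off $S_0$.

Choose $t_*$ so large that $|A-\Id|\leq\tau(1+t_*)$ on $S$ and $|Dh_{t_*}-Dh_\infty|\leq\tau$ on $\R^n$. Take $t\in C_c^\infty(S;[0,t_*])$ with $t=t_*$ on $S_0$. Then $|A-\Id|\leq\tau(1+t)$ everywhere. For small $\nu>0$ define
$$H(x)=w''(x)+\nu\,\psi_{t(x)}\big(w(x)/\nu\big).$$
Property (1) is clear. Differentiating, we find uniformly on $S$ that
\begin{equation}\label{DH}
\frac{DH\,(Dw)^{-1}}{1+t}=Dh_{t}\big(w/\nu\big)+\frac{A-\Id}{1+t}+O(\nu).
\end{equation}
By \eqref{kappa}, $\det DH>0$ wherever $w/\nu\in Z$. Off the support of $t$ we have $DH=A\,Dw$, so $\det DH>0$ there too.

Every remaining point $x$ lies in the compact set $\operatorname{supp}t$ and has $w(x)\in\nu\B_1(k)$ for some $k\in\Gamma$. For small $\nu$, the branch of $w^{-1}$ through $x$ is defined on a neighbourhood of $\nu\overline\B_3(k)$. Let $\iota_\ell(y)=w^{-1}(\nu(k+y))$ run through the embeddings obtained in this way. Their images are distinct components of the preimages of the disjoint balls $\nu\overline\B_3(k)$. So they are disjoint and finite in number, and (2) holds.

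Let $t_\ell=t(\iota_\ell(0))$ and $\lambda_\ell=\nu(1+t_\ell)$, which is at most $\frac12$ for small $\nu$. We have $D(H\circ\iota_\ell)=\nu\,DH\,(Dw)^{-1}$ and $t\circ\iota_\ell=t_\ell+O(\nu)$. By \eqref{DH} and periodicity, $\lambda_\ell^{-1}D(H\circ\iota_\ell)$ is within $2\tau$ of $Dh_{t_\ell}$ for small $\nu$. Finally, $w(S_0)$ has interior points, so for small $\nu$ at least two of the centres $\iota_\ell(0)$ lie in $S_0$. For these $t_\ell=t_*$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: counter}]
We proceed in four steps.

\step1 We construct finitely many building blocks.

Choose $0=t_0<\dots<t_m=\infty$ so finely that the maps $h^j:=h_{t_j}$ have two properties. First, $|Dh^{j-1}(Dh^j)^{-1}-\Id|\leq\tau$ on $Z$ for $1\leq j\leq m$. Second, each $Dh_t$ is uniformly within $\tau$ of some $Dh^j$.

Fix $j\in\{0,\dots,m\}$, and divide $\{1<|y|<2\}\subset Z$ into $j+1$ concentric shells. Going inwards, use Lemma~\ref{lem: shell} to pass through the sequence $h^j,h^{j-1},\dots,h^0,h^0$. We obtain a smooth map $H_j:\overline\B_3\to\R^n$ which equals $h^j$ for $|y|\geq2$ and the identity on $\B_1$. Its Jacobian is positive outside finitely many sets $\iota_\ell(\B_1)$, and the sets $\iota_\ell(\overline\B_3)\subset\B_2$ are disjoint. Here and below, $\ell$ runs over an index set depending on $j$.

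For each $\ell$ there is a \emph{type} $j(\ell)\in\{0,\dots,m\}$ with
$$\big|\lambda_\ell^{-1}D(H_j\circ\iota_\ell)-Dh^{j(\ell)}\big|\leq4\tau\quad\text{on }\overline\B_3,$$
and we can take $j(\ell)=m$ for at least two indices. Let $\sigma_\ell$ be the homothety of ratio $\lambda_\ell$ for which $e_\ell:=\sigma_\ell^{-1}\circ H_j\circ\iota_\ell-h^{j(\ell)}$ vanishes at $0$. Then $|De_\ell|\leq4\tau$ and $|e_\ell|\leq12\tau$ on $\overline\B_3$.

Take a smooth $\zeta:\overline\B_3\to[0,1]$ with $\zeta=0$ on $\B_{5/2}$, $\zeta=1$ near $\p\B_3$, and $|\na\zeta|\leq3$. Modify $H_j$ on $\iota_\ell(\overline\B_3)$ by replacing $e_\ell$ with $\zeta e_\ell$. Since $|D(\zeta e_\ell)|\leq40\tau=\kappa$, \eqref{kappa} shows that the Jacobian is still positive outside $\bigcup_\ell\iota_\ell(\B_1)$. Now
\begin{equation}\label{matching}
H_j\circ\iota_\ell=\sigma_\ell\circ h^{j(\ell)}=\sigma_\ell\circ H_{j(\ell)}\quad\text{on }\{2\leq|y|\leq5/2\}.
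\end{equation}

Let $L$ be the largest number of holes in any of the blocks. Choose $\rho\in\,]0,1[$ so small that
\begin{equation}\label{rho}
L\rho^{n-p}<1
\end{equation}
and that $\B_2$ contains $L$ disjoint closed balls of radius $3\rho$. By the disc theorem \cite[Chapter~8, \S3]{hirsch2}, any two equally large finite families of disjoint orientation-preserving embeddings $\overline\B_3\to\B_2$ differ by a compactly supported diffeomorphism of $\B_2$. After precomposing each $H_j$ with such a diffeomorphism, we may assume that \emph{every $\iota_\ell$ is a homothety of ratio $\rho$}. This does not affect \eqref{matching}, nor the values of $H_j$ for $|y|\geq2$.

\step2 We iterate.

Start from $H_0$, extended by the identity to $\R^n$. Call $\overline\B_2$ the hole of generation $0$; it has type $0$. Inductively, suppose that $\iota(\overline\B_2)$ is a hole of generation $k$ and type $j$, on which the current map equals $\sigma\circ H_j\circ\iota^{-1}$. Here $\iota$ and $\sigma$ are homotheties of ratios $\rho^k$ and at most $2^{-k}$, respectively. Its children are the holes $\iota\circ\iota_\ell(\overline\B_2)$, of types $j(\ell)$. On each child, replace the map by
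$$(\sigma\circ\sigma_\ell)\circ H_{j(\ell)}\circ(\iota\circ\iota_\ell)^{-1}.$$
By \eqref{matching}, the new map is smooth. It differs from the old one by at most $C2^{-k}$.

These maps converge uniformly to a continuous $f:\R^n\to\R^n$. Let $\Sigma$ be the set of points which lie in holes of every generation. It is a Cantor set, and $\dim_{\mathcal H}\Sigma<n-p$ by \eqref{rho}. Outside $\Sigma$, the map $f$ is smooth with positive Jacobian. Define
$$g=(\det Df)^{-2/n}\,Df^\top Df\quad\text{on }\R^n\setminus\Sigma.$$
This proves (1).

\step3 We verify the regularity of $g$ and the equation $W(g)=0$.

Consider a hole of generation $k$ with its children removed. There $g$ is the composition of $\iota^{-1}$ with one of $m+1$ fixed smooth metrics, each defined on a compact set. Hence $g$ takes values in some $\G_\Lambda$, and $|\na g|\leq C\rho^{-k}$ on that region. By \eqref{rho}, the integral of $|\na g|^p$ over a hole of generation $k$ is at most
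$$C\rho^{k(n-p)}\sum_{i\geq0}(L\rho^{n-p})^i\leq C\rho^{k(n-p)}.$$
Let $\rho^{k+1}<r\leq\rho^k$. A ball of radius $r$ meets a bounded number of holes of generation $k$, and outside these $|\na g|\leq C\rho^{-k}$. So the integral of $|\na g|^p$ over the ball is at most $Cr^{n-p}$. For $r>1$ this bound is immediate.

Let $\chi_k$ be smooth cutoffs which vanish on the holes $\iota(\overline\B_2)$ of generation $k$, equal $1$ outside the balls $\iota(\B_3)$, and satisfy $|\na\chi_k|\leq C\rho^{-k}$. By \eqref{rho}, $\chi_k\to1$ boundedly and in $W^{1,p}_\loc$. Thus $\chi_kg\to g$ in $W^{1,p}_\loc$, which proves (2).

Outside $\Sigma$ the metric is smooth and conformally flat, so $W(g)$ annihilates $\chi_k\phi$ for each test function $\phi$. Since $p\geq2$, the continuity property of $\mathscr D$ in \S\ref{subsec: geometry} lets us pass to the limit. This proves (3).

\step4 We exclude nonconstant solutions.

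Suppose that $\tilde f$ is a nonconstant solution of \eqref{beltrami} on a ball $V$ meeting $\Sigma$. The set $V\setminus\Sigma$ is dense in $V$, and it is connected because $\dim_{\mathcal H}\Sigma<n-1$. By the Liouville theorem, near each of its points $\tilde f$ is the composition of $f$ with a M\"obius transformation or a constant map. By connectedness the same map $M$ serves everywhere, and by continuity $\tilde f=M\circ f$ on $V$. In particular $M$ is not constant.

Both $f$ and $\tilde f$ are continuous and finite, so $\tilde f$ avoids the pole of $M^{-1}$. Therefore $f=M^{-1}\circ\tilde f\in W^{1,n}_\loc(V)$.

The ball $V$ contains a hole, and every hole has a child of type $m$. So there are homotheties $\iota$ and $\sigma$ with $\iota(\overline\B_3)\subset V$ and $f\circ\iota=\sigma\circ h_\infty$ on $\{2\leq|y|\leq5/2\}$. The integral of the Jacobian of a $W^{1,n}$-map depends only on its boundary values. If $\lambda$ is the ratio of $\sigma$, then \eqref{negative} gives
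$$0<\int_{\iota(\B_{5/2})}\det Df=\lambda^n\int_{\B_{5/2}}\det Dh_\infty<0.$$
This contradiction proves (4).
\end{proof}

\begin{remark}
The metrics in Theorem~\ref{thm: counter} are discontinuous on $\Sigma$, and the constant $\Lambda$ produced by the proof depends on $p$. We do not decide whether the Weyl--Schouten theorem holds for all \emph{continuous} metrics in $W^{1,p}$ with $p<n$, nor whether Theorem~\ref{thm: main} extends to $p=2$. Dimension three, where the obstruction is the third order Cotton tensor, is also not treated here.
\end{remark}

\end{document}
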